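\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\U{{\mathcal U}}
\newcommand\oU{{\overline{\mathcal U}}}
\newcommand\oV{{\overline V}}
\newcommand\PP{{\mathcal P}}
\newcommand\EE{{\mathcal E}}
\newcommand\FF{{\mathcal F}}
\newcommand\ind{\operatorname{ind}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\Sp{{\mathrm{Sp}}}
\newcommand\Or{{\mathrm O}}
\newcommand\ga{{\mathfrak a}}
\newcommand\gb{{\mathfrak b}}
\newcommand\gG{{\mathfrak g}}
\newcommand\gi{{\mathfrak i}}
\newcommand\gj{{\mathfrak j}}
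\newcommand\gk{{\mathfrak k}}
\newcommand\gl{{\mathfrak l}}
\newcommand\gn{{\mathfrak n}}
\newcommand\gr{{\mathfrak r}}
\newcommand\gs{{\mathfrak s}}

\begin{document}

\title[Weil representations and normal subgroups]{Weil representations of unitary groups:\\ Clifford theory for all normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite commutative local Frobenius ring of odd order with an involution, and let $\U_m(A)$ be a unitary group of rank $m\geq 2$ over $A$ acting on its Weil module. Shau and Szechtman found the Clifford theory of the irreducible components of the top layer of this module with respect to the congruence subgroup of an ideal $\gk$, provided $A$ is principal and $\gk^3=(0)$.

We remove both hypotheses, and show that on each component the congruence subgroups of $\gk$ and of its annihilator span each other's commutant. We then find the Clifford theory with respect to every normal subgroup of $\U_m(A)$. This is done in every rank if $A$ is principal, and for arbitrary $A$ if $m\geq 3$ and the residual group is not $\Or_3(3)$.
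\end{abstract}

\maketitle

\section{Introduction}

The representations introduced by Weil \cite{W} have analogues for symplectic and unitary groups over finite fields \cite{Ge} and over finite local rings. In the latter setting their irreducible components were found in \cite{CMS1,S,HS,HSS}; related decompositions appear in \cite{DP,MT,Ta}. A unitary group over a local ring has many normal subgroups, and it is natural to ask how the components behave upon restriction to them.

Shau and Szechtman \cite{SS} answered this question for the congruence subgroups of ideals of cube zero. In this paper we answer it for all congruence subgroups, over a larger class of rings, and then for all normal subgroups of the groups considered in \cite{SS}. We begin with the notation needed to state the results.

Let $A$ be a finite commutative local ring of odd order, with maximal ideal $\gr\neq(0)$, residue field $F$, and a possibly trivial involution $*$. For $\eta=\pm1$ put $A_\eta=\{a\in A\,|\,a^*=\eta a\}$, and write $R=A_1$, $S=A_{-1}$. The fixed field of $*$ in $F$ is denoted by $F_q$. Fix $\varepsilon=\pm1$. Let $V$ be a free $A$-module of rank $m\geq2$ with a nondegenerate form $h$, linear in the second variable, such that $h(v,u)=\varepsilon h(u,v)^*$. Let $\U=\U(V)$ be its isometry group. We call $h(v,v)$ the length of $v$, and we let $\PP=V\setminus\gr V$ be the set of primitive vectors.

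A bar indicates reduction modulo $\gr$. The group $\oU=\U(\oV)$ is ${\mathrm U}_m(q)$ if $F\neq F_q$. Otherwise it is $\Sp_m(q)$ or $\Or_m(q)$, according as $\varepsilon=-1$ or $\varepsilon=1$. We say accordingly that $h$ has type U, Sp or O.

Following \cite{CGS}, we fix a linear character $\mu:A^+\to\C^\times$ whose kernel contains no nonzero ideal and which satisfies
$$
\mu(a+\varepsilon a^*)=1,\quad a\in A.
$$
Such a character exists, for a suitable $\varepsilon$, exactly when $A$ is a Frobenius ring, that is, when it has a unique minimal ideal $\gn$. All five families of groups in \cite{SS} fit this description, with $A$ principal.

Put $\beta(u,v)=\mu(h(u,v))$, a nondegenerate alternating bicharacter of $V$. The Schr\"odinger module $X$ of the associated Heisenberg group \cite[\S6]{CGS} is acted upon irreducibly by operators $T_v$, $v\in V$, and the Weil representation $W:\U\to\GL(X)$ permutes them:
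\begin{equation}\label{weyl}
T_uT_v=\beta(u,v)T_{u+v},\qquad W(g)T_vW(g)^{-1}=T_{gv}.
\end{equation}
This determines $W$ up to a linear character of $\U$; we use the standard normalization, recalled in \S\ref{prelim}. We have $X=Top\oplus Bot$, where $Bot$ is the space of fixed points of the group $\{T_u\,|\,u\in\gn V\}$ and $Top$ is the sum of its other eigenspaces. For the rings of \cite{SS}, $Bot$ is a Weil module over a proper quotient of $A$ \cite{CMS1,S,HS,HSS}. As in \cite{SS}, our subject is $Top$.

From now on, \emph{ideal} means $*$-invariant ideal. For an ideal $\ga$, let $\ga^\circ$ be its annihilator and let
$$
\Omega(\ga)=\{g\in\U\,|\,(g-1)V\subseteq\ga V\}
$$
be its congruence subgroup. No congruence subgroup is lost by our convention, since $\Omega(\ga)=\Omega(\ga\cap\ga^*)$ in general. The group $N=\{z\in A\,|\,zz^*=1\}$ is central in $\U$, and we write $N(\ga)=N\cap(1+\ga)$. The space $Top$ is the direct sum of its eigenspaces $Top(\phi)$, where $\phi$ runs through the linear characters of $N$.

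Given an irreducible component $P$ of $Top$ and a normal subgroup $L$ of $\U$, the problem is to find an irreducible $L$-submodule $M$ of $P$, its stabilizer $G$ in $\U$, and the $M$-homogeneous component $C$ of $P$, so that $P\cong\ind_G^\U C$. For symplectic groups and their congruence subgroups this was done in \cite{CMS2}. For unitary groups, \cite{HS} deals with one abelian congruence subgroup in one family. The best result known to us is \cite[Theorems 1.1 and 1.2]{SS}: if $A$ is principal and $\gr$ has nilpotency degree $e$, it covers $L=\Omega(\gr^k)$ for $k\geq e/3$. About two thirds of the nonabelian congruence subgroups lie outside this range.

Let $\gk$ be any nonzero proper ideal, and set
$$
\gi=\gk\cap\gk^\circ,\qquad \gj=\gk+\gk^\circ,\qquad
\delta(\gk)=\frac{\sqrt{|\gk V/\gi V|}}{[N(\gk):N(\gi)]}.
$$
Then $\gi^2=(0)$, $\gj=\gi^\circ$ and $\gn\subseteq\gi\subseteq\gj\subseteq\gr$. The following objects come from \cite{CMS2,HS,SS}. For $t\in V$ let
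$$
Z_t=\{x\in X\,|\,T_ux=\beta(u,t)^2x\text{ for all }u\in\gi V\},
$$
$$
G_t=\{g\in\U\,|\,gt-t\in\gj V\},\qquad \alpha_t(g)=\beta(gt,t)\quad(g\in\Omega(\gi)).
$$
Then $\alpha_t$ is a linear character and $Z_t=T_tZ_0$ is a $G_t$-module. By (\ref{weyl}), the action is
$$
W(g)T_tx=\beta(gt,t)\,T_t\,T_{gt-t}W(g)x,\quad g\in G_t,\ x\in Z_0,
$$
which is formula (1.1) of \cite{SS}. If $t\in\PP$ then $N\cap G_t=N(\gj)$. In this case we let $Z_t(\phi)$ be the $\phi$-eigenspace of $N(\gj)$ in $Z_t$, viewed as a $G_tN$-module on which $N$ acts via $\phi$. We say that $t\in\PP$ is \emph{attached} to $\phi$ if $\alpha_t$ and $\phi$ agree on $N(\gi)$.

\begin{theorem}\label{main1} (Congruence Subgroups)

(a) $Top(\phi)$ is irreducible, unless $\overline h$ is anisotropic and $\phi$ is trivial on $N(\gn)$, in which case it is $(0)$.

Suppose $P=Top(\phi)\neq(0)$, and let $\gk$ be any nonzero proper ideal. Then the vectors attached to $\phi$ form one $\U$-orbit modulo $\gj V$. Let $t$ be one of them.

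(b) The restriction of $Z_t(\phi)$ to $\Omega(\gk)$ is the direct sum of $\delta(\gk^\circ)$ copies of an irreducible module $M$ of dimension $\delta(\gk)$. In particular, $Z_t(\phi)$ is an irreducible $\Omega(\gj)$-module.

(c) The stabilizer of $M$ is $G_tN$, the $M$-homogeneous component of $P$ is isomorphic to $Z_t(\phi)$, and $P\cong\ind_{G_tN}^\U Z_t(\phi)$.

(d) The subalgebras of $\End(P)$ spanned by $\Omega(\gk)$ and by $\Omega(\gk^\circ)$ are each other's commutant.
\end{theorem}

If $A$ is principal then $\gk$ is $\gi$ or $\gj$, and we obtain the Clifford theory of \cite[Theorem 1.2(a),(b)]{SS} without the hypothesis $\gj^2\subseteq\gi$. The method of \cite{SS} rests on a homomorphism $\Omega(\gj)\to\gj V/\gi V$ that is not available in general (Note \ref{gamma}). We use instead the phase point operators from the theory of the discrete Wigner function \cite{Wo,Gr}. They show that $\End(Z_t)$ is the permutation module of $G_t$ on the \emph{affine} space $(t+\gj V)/\gi V$. Orbit counting, which \cite{CMS1,DP} apply to the whole of $X$, can then be applied to each $Z_t$.

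We turn to an arbitrary normal subgroup $L$. Its \emph{level} is the smallest ideal $\gk$ such that $L\subseteq N\Omega(\gk)$. We say that $\oU$ is \emph{small} if it is $\Or_2^\pm(q)$ or $\Or_3(3)$.

\begin{theorem}\label{main2} (Normal Subgroups)

Suppose that $\oU$ is not small, and that $m\geq3$ or $A$ is principal. Let $L$ be a normal subgroup of $\U$ of level $\gk$, and let $P=Top(\phi)\neq(0)$.

(a) If $\gk\neq A$, then $L$ and $\Omega(\gk)$ span the same subalgebra of $\End(P)$. Thus they have the same irreducible submodules, homogeneous components and stabilizers, which for $\gk\neq(0)$ are given by Theorem \ref{main1}.

(b) If $\gk=A$, take $\gi=\gn$, $\gj=\gr$ and $t$ attached to $\phi$. Then $P$ is a multiplicity free $L$-module, and $M=\ind_{G_tN}^{LG_tN}Z_t(\phi)$ is an irreducible $L$-submodule with stabilizer $LG_tN$. If $m\geq5$, then $M=P$.
\end{theorem}

If $A$ is principal and $\oU$ is small, then $\gr=A\pi$, where $\pi^*=-\pi$ and $\pi$ has even nilpotency degree $2\ell$ (see \S\ref{small}). Theorem \ref{main2}(a) can fail here (Note \ref{sharp}), but there is still a complete answer. Since $N$ acts on $P$ by scalars, we may assume that $L$ contains $N$.

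\begin{theorem}\label{main3} (Small Orthogonal Cases)

Suppose $A$ is principal and $\oU$ is small. Let $L\supseteq N$ be normal in $\U$ and let $P=Top(\phi)\neq(0)$. Take $\gi=\gj=\gr^\ell$ and $t$ attached to $\phi$, so that $\dim Z_t(\phi)=1$. Then $M=\ind_{G_tN}^{LG_t}Z_t(\phi)$ is an irreducible $L$-submodule of $P$. Its homogeneous component is $\ind_{G_tN}^GZ_t(\phi)$, where its stabilizer $G$ is as follows.

(a) If $L\subseteq N\Omega(\gr^\ell)$, then $G=\{g\in\U\,|\,\alpha_{gt}=\alpha_t\text{ on }L\cap\Omega(\gr^\ell)\}$.

(b) Otherwise $G=LG_t$ and $P$ is a multiplicity free $L$-module, unless all three conditions below hold, in which case $G=\U$ and $P\cong M^{\oplus m}$ as $L$-modules.

\begin{itemize}
\item $\ell=1$ and $\oU$ is $\Or_2^-(3)$, $\Or_2^+(5)$ or $\Or_3(3)$.
\item Relative to some orthogonal basis of vectors of equal length, $L$ consists of all $(1+\pi y)d$, where $y$ is symmetric with constant diagonal and $d$ is diagonal with entries $\pm1$.
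\item Either $\overline t$ has only one nonzero coordinate and $\phi(-1)=(-1)^m$, or $q=5$ and $\overline t$ is isotropic.
\end{itemize}
\end{theorem}

Theorems \ref{main2} and \ref{main3} cover every normal subgroup of every group in \cite{SS}. If $A$ is not principal and either $m=2$ or $\oU=\Or_3(3)$, we treat the congruence subgroups only.

The sandwich classification theorems of \cite{BP,Pr} describe normal subgroups of unitary groups of Witt index at least 3. We borrow from that theory the notion of level and the idea of extracting simple elements by commutators. However, we only need to know the orbits of a normal subgroup on $\PP$, and we find these directly in \S\ref{orbits}, with no hypothesis on the Witt index.

\section{Preliminaries}\label{prelim}

Let $x^\dagger$ be the adjoint of $x\in\End_A(V)$ with respect to $h$. We call $x$ skew if $x^\dagger=-x$. For $u,v\in V$ and $a\in A$ define
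$$
\theta_{u,v}(w)=h(u,w)v,\qquad \xi(a,u,v)=a\theta_{u,v}-\varepsilon a^*\theta_{v,u}.
$$
Then $\theta_{u,v}^\dagger=\varepsilon\theta_{v,u}$, so $\xi(a,u,v)$ is skew. For $g\in\U$ and $x\in\End_A(V)$,
\begin{equation}\label{theta}
g\theta_{u,v}g^{-1}=\theta_{gu,gv},\quad \tr(x\theta_{u,v})=h(u,xv),\quad
\theta_{u,u}x\theta_{v,v}=h(u,xv)\theta_{v,u}.
\end{equation}
If $\ga$ is a proper ideal, the Cayley transform $x\mapsto(1+x)(1-x)^{-1}$ is a bijection from the skew elements of $\ga\End_A(V)$ onto $\Omega(\ga)$, and from $S\cap\ga$ onto $N(\ga)$. If $\ga^2=(0)$, the same is true of $x\mapsto1+x$.

The next two lemmas are of a familiar kind (cf.\ \cite{CHQS}). They do not involve $\mu$, so they also hold over all quotients of $A$.

\begin{lemma}\label{lift} Let $\ga$ be a proper ideal. Then $\U\to\U(V/\ga V)$ is surjective, and every element of $A/\ga$ of norm $1$ lifts to $N$.
\end{lemma}

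\begin{proof} Lift a given isometry to $g\in\GL(V)$. Then $g^\dagger g$ lies in the group $1+\ga\End_A(V)$, of odd order, so some power $r$ of $g^\dagger g$ is a square root of it. As $r^\dagger=r$, the lift $gr^{-1}$ is in $\U$. The same argument applies to scalars.
\end{proof}

Hence $g\in N\Omega(\ga)$ if and only if $g$ is scalar modulo $\ga$. In particular, the level of a normal subgroup exists.

\begin{lemma}\label{witt} Let $\ga$ be a proper ideal and $t\in\PP$.

(a) $\Omega(\ga)t=\{v\in t+\ga V\,|\,h(v,v)=h(t,t)\}$.

(b) The set of lengths of the vectors in $t+\ga V$ is $h(t,t)+(A_\varepsilon\cap\ga)$.

(c) $\U$ is transitive on the primitive vectors of any given length.
\end{lemma}

\begin{proof} (a) Let $v$ belong to the right hand side, and put $w=(v+t)/2\in\PP$ and $d=(v-t)/2\in\ga V$. Then $h(w,d)+h(d,w)=0$, that is, $h(d,w)\in A_{-\varepsilon}$. Choose $u$ with $h(u,w)=1$. The operator
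$$
x=\xi(1,u,d)+\varepsilon h(d,w)\theta_{u,u}\in\ga\End_A(V)
$$
is skew and $xw=d$. Its Cayley transform sends $t=(1-x)w$ to $(1+x)w=v$. The other inclusion is clear.

(b) Choose $u$ with $h(t,u)=1$. For $a\in A_\varepsilon\cap\ga$, the length of $t+au$ is $h(t,t)+2a+\varepsilon a^2h(u,u)$. The map $a\mapsto2a+\varepsilon a^2h(u,u)$ from $A_\varepsilon\cap\ga$ to itself is injective, because $2+\varepsilon(a+b)h(u,u)$ is a unit for $a,b\in\ga$. It is therefore surjective.

(c) By Witt's theorem over $F$ and Lemma \ref{lift}, we may assume that the two vectors agree modulo $\gr V$. Now use (a).
\end{proof}

The pairing $(a,b)\mapsto\mu(ab)$ on $A$ is perfect, and the orthogonal of an ideal $\ga$ is $\ga^\circ$. Therefore $|\ga||\ga^\circ|=|A|$ and $\ga^{\circ\circ}=\ga$, and the orthogonal of $\ga V$ with respect to $\beta$ is $\ga^\circ V$.

\begin{lemma}\label{dual} For any ideal $\ga$, the map $c\mapsto\mu(c\,\cdot\,)$ identifies $A_\varepsilon/(A_\varepsilon\cap\ga^\circ)$ with the character group of $S\cap\ga$. Moreover,
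$$
[A_\varepsilon\cap\gk:A_\varepsilon\cap\gi]=[N(\gk):N(\gi)],\qquad \delta(\gj)=\delta(\gk)\delta(\gk^\circ).
$$
\end{lemma}

\begin{proof} The character $\mu$ is trivial on $A_\varepsilon$, which contains $SA_{-\varepsilon}$ and $RA_\varepsilon$. Every character of $S\cap\ga$ has the form $\mu(c\,\cdot\,)$ with $c\in A$, and by the first inclusion we may take $c\in A_\varepsilon$. By the second, such a character is trivial on $S\cap\ga$ exactly when it is trivial on $\ga=(R\cap\ga)\oplus(S\cap\ga)$, that is, when $c\in\ga^\circ$.

Since $S\cap\gj=(S\cap\gk)+(S\cap\gk^\circ)$, it follows that
$$
[A_\varepsilon\cap\gk:A_\varepsilon\cap\gi]=[S\cap\gj:S\cap\gk^\circ]=[S\cap\gk:S\cap\gi].
$$
Both formulas now follow from $|N(\ga)|=|S\cap\ga|$, for $\ga$ proper, and from $\gj/\gi=\gk/\gi\oplus\gk^\circ/\gi$.
\end{proof}

We finally recall the normalization of $W$ (cf.\ \cite[\S3]{CMS1}, \cite[\S7]{CGS}). If $v\neq0$, then $T_v$ is conjugate to a multiple of itself other than $T_v$, so $\tr T_v=0$. By irreducibility, the $T_v$ thus form a basis of $\End(X)$, and $\dim X=\sqrt{|V|}$. By (\ref{weyl}), the operator $J=|V|^{-1/2}\sum_vT_v$ satisfies
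$$
JT_v=T_{-v}J,\qquad J^2=1,\qquad \tr J=1.
$$
Given $g\in\U$, an operator conjugating each $T_v$ into $T_{gv}$ exists, is unique up to a scalar, and commutes with $J$. The eigenspaces $X_\pm$ of $J$ satisfy $\dim X_+-\dim X_-=1$, so exactly one such operator has the same determinant on $X_+$ as on $X_-$. This operator is $W(g)$. In particular,
\begin{equation}\label{minus}
W(-1)=(-1)^{(\dim X-1)/2}J.
\end{equation}

\section{Endomorphisms of $Z_t$}

The map $u\mapsto T_u$ is a representation of $\gi V$, and the linear characters of $\gi V$ are the $\beta(\,\cdot\,,t)^2$ with $t\in V/\gj V$. Hence
$$
X=\bigoplus_{t\in V/\gj V}Z_t,\qquad T_vZ_t=Z_{t+v},\qquad JZ_t=Z_{-t},\qquad W(g)Z_t=Z_{gt}.
$$
It follows that $\dim Z_t=\sqrt{|\gj V/\gi V|}$. Also, $Top$ is the sum of those $Z_t$ for which $t$ is primitive.

The phase point operators are
$$
\Pi_v=T_vJT_{-v}=T_{2v}J,\quad v\in V.
$$
They form a basis of $\End(X)$, and $W(g)\Pi_vW(g)^{-1}=\Pi_{gv}$. Now $\End(X)$ is the direct sum of the spaces
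$$
\EE_w=\bigoplus_{t\in V/\gj V}\Hom(Z_t,Z_{2w-t}),\quad w\in V/\gj V,
$$
and $\Pi_v\in\EE_v$. Consequently, the $\Pi_v$ with $v\in w+\gj V$ form a basis of $\EE_w$.

\begin{prop}\label{perm} For every $t\in V$, the $G_t$-module $\End(Z_t)$ is the permutation module on $(t+\gj V)/\gi V$.
\end{prop}

\begin{proof} For $v\in t+\gj V$ the operator $\Pi_v$ preserves $Z_t$. Since $\End(Z_t)\subseteq\EE_t$, the restrictions of these operators span $\End(Z_t)$. If $u\in\gi V$, then
$$
\Pi_{u+v}=\beta(u,v)^{-4}T_{2u}\Pi_v,
$$
and $T_{2u}$ acts on $Z_t$ as $\beta(u,t)^4=\beta(u,v)^4$. Thus $\Pi_v|_{Z_t}$ depends only on $v+\gi V$. We obtain a spanning family indexed by $(t+\gj V)/\gi V$, a set of cardinality $(\dim Z_t)^2$. It is therefore a basis, and $G_t$ permutes it as claimed.
\end{proof}

\begin{prop}\label{span} Let $K\subseteq K'$ be subgroups of $\U$ having the same orbits on $\PP$. Then $K$ and $K'$ span the same subalgebra of $\End(Top)$.
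\end{prop}

\begin{proof} Take $\gi=\gn$ and $\gj=\gr$. The span $\EE$ of all $\Pi_v$ with $v\in\PP$ is the sum of all $\Hom(Z_t,Z_s)$ with $s\neq-t$ in $\oV$. Hence $\EE J$ is the sum of those with $s\neq t$. If $t\neq0$ then $s$ cannot equal both $t$ and $-t$, so $\End(Top)\subseteq\EE+\EE J$.

Both $\EE$ and $\EE J$ are permutation modules on $\PP$, so their $K$-fixed points are fixed by $K'$. By averaging over $K$, the same is true of $\EE+\EE J$. Thus $K$ and $K'$ have the same commutant in $\End(Top)$, and the double commutant theorem applies.
\end{proof}

\section{Linear characters and dimensions}

\begin{lemma}\label{alpha} The group $\Omega(\gi)$ acts on $Z_t$ via $\alpha_t$.
\end{lemma}

\begin{proof} Let $g\in\Omega(\gi)$. By Proposition \ref{perm}, $g$ acts on $Z_0$ as a scalar $c$. As $T_{gt-t}$ is trivial on $Z_0$, the formula for the action given in the Introduction shows that $g$ acts on $Z_t+Z_{-t}$ as $c\,\alpha_t(g)$. The trace of $J$ on $Z_t\oplus Z_{-t}$ is $0$ for $t\notin\gj V$, so its trace on $Z_0$ is $1$. Hence the quotient of the determinants of $W(g)$ on $X_+$ and $X_-$ is $c$, and $c=1$.
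\end{proof}

The next result extends \cite[Proposition 3.1]{HS} and \cite[Proposition 3.1]{SS}, and starts from the same calculation.

\begin{lemma}\label{stab} Let $s,t\in\PP$. Then $\alpha_s=\alpha_t$ if and only if $s\in Nt+\gj V$.
\end{lemma}

\begin{proof} Sufficiency follows from Lemma \ref{alpha}, as $N$ is central. For $a\in\gi$ and $u,v\in V$, the element $g=1+\xi(a,u,v)$ is in $\Omega(\gi)$. Setting $b=ah(u,t)h(t,v)$, we find
$$
\alpha_t(g)^{-1}=\mu(h(t,gt))=\mu(b-\varepsilon b^*)=\mu(2b).
$$
Thus $\alpha_s=\alpha_t$ implies $h(u,s)h(s,v)\equiv h(u,t)h(t,v)\bmod\gj$ for all $u,v$. Choose $v$ with $h(s,v)=1$ and put $z=h(t,v)$. Then $s\equiv zt\bmod\gj V$, whence $1=h(s,v)\equiv z^*z\bmod\gj$. Now apply Lemma \ref{lift}.
\end{proof}

\begin{lemma}\label{attached} If $\overline h$ is anisotropic and $\phi$ is trivial on $N(\gn)$, then no vector is attached to $\phi$. Otherwise, the vectors attached to $\phi$ form one $\U$-orbit modulo $\gj V$.
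\end{lemma}

\begin{proof} For $a\in S\cap\gi$ we have $\alpha_t(1+a)=\mu(-ah(t,t))$. By Lemma \ref{dual}, there is $c\in A_\varepsilon$ such that $\phi(1+a)=\mu(-ac)$ for all such $a$, and $t$ is attached to $\phi$ if and only if $h(t,t)\equiv c\bmod\gj$. By Lemma \ref{witt}(b),(c), these vectors form at most one orbit modulo $\gj V$, and they exist exactly when $\overline c$ is the length of a nonzero vector of $\oV$. As $m\geq2$ and $F$ is finite, this fails only if $\overline h$ is anisotropic and $\overline c=0$. By Lemma \ref{dual} again, $\overline c=0$ means that $\phi$ is trivial on $N(\gn)$.
\end{proof}

\begin{lemma}\label{dim} Let $t\in\PP$ and let $\ga$ be an ideal with $\gi\subseteq\ga\subseteq\gj$. The linear characters of $N(\ga)$ entering $Z_t$ are the $[N(\ga):N(\gi)]$ extensions of $\alpha_t|_{N(\gi)}$, and they all have the same multiplicity. In particular, $\dim Z_t(\phi)=\delta(\gj)$ if $t$ is attached to $\phi$, and $Z_t(\phi)=(0)$ otherwise.
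\end{lemma}

\begin{proof} All vectors of $t+\gj V$ are primitive, so an element of $N(\ga)\setminus N(\gi)$ fixes no point of $(t+\gj V)/\gi V$. By Proposition \ref{perm}, its trace on $Z_t$ is $0$. By Lemma \ref{alpha}, the character of $N(\ga)$ on $Z_t$ is then proportional to the character induced from $\alpha_t|_{N(\gi)}$.
\end{proof}

\section{Clifford theory for congruence subgroups}

\noindent{\it Proof of Theorem \ref{main1}.} The assertion about attached vectors follows from Lemma \ref{attached} and (a).

(b) Let $t$ be attached to $\phi$. Put $r=[N(\gk):N(\gi)]$ and $n=\sqrt{|\gk^\circ V/\gi V|}$. The set $t+\gj V$ is a union of $|\gj V/\gk V|=n^2$ cosets of $\gk V$, each of them stable under $\Omega(\gk)$. By Lemma \ref{witt}(a),(b), two vectors in one such coset are $\Omega(\gk)$-conjugate modulo $\gi V$ if and only if their lengths agree modulo $\gi$. By Lemmas \ref{witt}(b) and \ref{dual}, exactly $r$ lengths modulo $\gi$ occur in each coset. Proposition \ref{perm} gives
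\begin{equation}\label{count}
\dim\End_{\Omega(\gk)}(Z_t)=rn^2.
\end{equation}

The operators $T_v$ with $v\in\gk^\circ V$ preserve $Z_t$. They commute with $\Omega(\gk)$, which fixes $\gk^\circ V$ pointwise. The radical of $\beta$ on $\gk^\circ V$ is $\gi V$, and it acts on $Z_t$ by scalars. Thus $Z_t$ is a module for a twisted group algebra of $\gk^\circ V/\gi V$ with nondegenerate commutator form, that is, for a full matrix algebra of degree $n$.

By Lemma \ref{dim}, $N(\gk)$ has $r$ nonzero eigenspaces $Y_1,\dots,Y_r$ in $Z_t$, all of the same dimension. Each is stable under $\Omega(\gk)$ and under the above matrix algebra. Hence $Y_i\cong M_i^{\oplus n}$ for some nonzero $\Omega(\gk)$-module $M_i$. By (\ref{count}),
$$
n^2\sum_{i=1}^r\dim\End_{\Omega(\gk)}(M_i)\leq rn^2,
$$
so every $M_i$ is irreducible. Its dimension is $\dim Z_t/(rn)=\delta(\gk)$. Now $Z_t(\phi)$ is an $\Omega(\gk)$-submodule of one of the $Y_i$, and has dimension $\delta(\gj)=\delta(\gk)\delta(\gk^\circ)$. This proves the first assertion. The second is the case $\gk=\gj$, since $\delta(\gi)=1$.

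(a) and (c) For $s\in\PP$, the $G_sN$-module $\sum_{z\in N}Z_{zs}$ is induced from the $G_s$-module $Z_s$. Its $\phi$-eigenspace $C_s$ is therefore isomorphic to $Z_s(\phi)$. By Lemma \ref{dim},
\begin{equation}\label{blocks}
Top(\phi)=\bigoplus_sC_s,
\end{equation}
where $s$ runs through representatives for the $N$-orbits, modulo $\gj V$, of the vectors attached to $\phi$. All these summands are nonzero. Lemma \ref{attached} tells us when the sum is empty. If it is not, then $\U$ permutes the summands transitively and the stabilizer of $C_t$ is $G_tN$, so $P\cong\ind_{G_tN}^\U Z_t(\phi)$.

By Lemmas \ref{alpha} and \ref{stab}, $\Omega(\gi)$ acts on distinct summands via distinct linear characters. As $\Omega(\gi)\subseteq\Omega(\gk)\subseteq G_s$, part (b) shows that the summands are the homogeneous components of $P$ for $\Omega(\gk)$. This proves (c). They are also pairwise nonisomorphic irreducible $\Omega(\gj)$-modules, so by transitivity $P$ is irreducible.

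(d) Since $\gk\gk^\circ=(0)$, the groups $\Omega(\gk)$ and $\Omega(\gk^\circ)$ commute. By (b) and (c), the commutant of $\Omega(\gk)$ in $\End(P)$ has dimension $[\U:G_tN]\,\delta(\gk^\circ)^2$. By (b) and (c) applied to $\gk^\circ$, so does the span of $\Omega(\gk^\circ)$. The roles of $\gk$ and $\gk^\circ$ are symmetric.\qed

\begin{note}\label{gamma} Parts (c) and (d) of \cite[Theorem 1.2]{SS} concern the map $\Gamma:\Omega(\gj)\to\gj V/\gi V$, $g\mapsto gt-t+\gi V$, which is a homomorphism when $\gj^2\subseteq\gi$. By Lemma \ref{witt}, its image is always the quadric of all $w+\gi V$ with $h(t+w,t+w)\equiv h(t,t)\bmod\gi$. This need not be a subgroup. Indeed, let $A$ be principal, $h$ of type U, $h(t,t)$ a unit and $\gj^2\not\subseteq\gi$. Choose $z\in N(\gj)$ such that $z-1$ generates $\gj$, and put $w=(z-1)t$. Then $w$ is on the quadric, but $-w$ is not, because $h(w,w)\notin\gi$.
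\end{note}

\section{Orbits of normal subgroups}\label{orbits}

The character $\mu$ plays no role in this section. We allow $A$ to be any finite commutative local ring of odd order with involution, so that we may pass to quotients. We fix a normal subgroup $L$ of $\U$ containing $N$. By Lemma \ref{lift}, its image in $\U(V/\ga V)$ is a subgroup of the same kind. In type U we multiply $h$ by a unit in $S$, if necessary, to ensure that $\varepsilon=-1$. The form induced on $\oV$ is also written $h$. For $\eta=\pm1$ put
$$
\gG^\eta=\{y\in\End_F(\oV)\,|\,y^\dagger=\eta y\},\qquad \gG_0^\eta=\{y\in\gG^\eta\,|\,\tr y=0\}.
$$
The trace form $\tr(yy')$ is a nondegenerate $F_q$-bilinear form on $\gG^\eta$.

When $A$ is not a field, we let $\gs\subseteq\gr$ be the annihilator of $\gr$. If $0\neq c\in\gs\cap A_{-\eta}$, then $cy\in\End_A(V)$ is well defined for $y\in\End_F(\oV)$, and $\Omega(Ac)=1+c\,\gG^\eta$.

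We say that $L$ \emph{covers} a proper ideal $\ga$ if $L\cap\Omega(\ga)$ and $\Omega(\ga)$ have the same orbits on $\PP$.

\begin{lemma}\label{cover} (a) Let $\ga\subseteq\gb$ be proper ideals. If $L$ covers $\ga$ and its image in $\U(V/\ga V)$ covers $\gb/\ga$, then $L$ covers $\gb$.

(b) If $0\neq c\in\gs\cap A_{-\eta}$ and $1+c\,\gG_0^\eta\subseteq L$, then $L$ covers $Ac$.
\end{lemma}

\begin{proof} (a) Let $t\in\PP$ and $v\in\Omega(\gb)t$. There is $g\in L\cap\Omega(\gb)$ with $gt\equiv v\bmod\ga V$. By Lemma \ref{witt}(a), $v\in\Omega(\ga)gt=(L\cap\Omega(\ga))gt$.

(b) Let $y\in\gG^\eta$ and $t\in\PP$. Note that $\tr(y)^*=\eta\tr(y)$. If $m=2$, then $y-\tr(y)/2\in\gG^\eta_0$, and $1+cy\in L$ because $N\subseteq L$. If $m\geq3$, then $\overline t^{\perp}$ is not totally isotropic, so it contains a nondegenerate subspace of dimension $r\in\{1,2\}$. Let $p$ be the orthogonal projection onto this subspace. Then $y-\tr(y)p/r$ belongs to $\gG_0^\eta$ and agrees with $y$ on $\overline t$.
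\end{proof}

If $A$ is principal, we can and do choose a generator $\pi$ of $\gr$ with $\pi^*=\pm\pi$.

\begin{lemma}\label{socle} Suppose $A$ is not a field and $L\neq N$. If $m=2$, assume that $A$ is principal, with $\pi^*=-\pi$ in type O. Then $L\cap\Omega(\gs)\not\subseteq N$, unless $m=2$ and $\Omega(\gs)\subseteq N$.
\end{lemma}

\begin{proof} Choose $g\in L\setminus N$ lying in $\Omega(\gr^k)$, with $k\geq0$ as large as possible. As $[\Omega(\gr^k),\Omega(\gr)]\subseteq\Omega(\gr^{k+1})$, we have $[g,\Omega(\gr)]\subseteq N(\gr)$. We claim that $cg$ is scalar in the following two cases:
$$
(1)\ \ c\in\gr\cap A_{-\varepsilon};\qquad\qquad (2)\ \ c\in\gr\cap A_\varepsilon\text{ and }m\geq3.
$$
In type U, (2) follows from (1) upon multiplication by a unit in $S$. So in (2) we may assume that $h$ has type Sp or O, and hence type O if $m=3$.

In case $(r)$, $r=1,2$, let $E$ be a free direct summand of $V$ of rank $r$. If $(r,m)=(2,3)$, we require that $\overline E$ be nondegenerate. Let $x=c\theta_{u,u}$ or $x=c(\theta_{u,v}-\theta_{v,u})$, where $\{u\}$ or $\{u,v\}$ is a basis of $E$. Then $x$ is skew. Its Cayley transform $y\in\Omega(\gr)$ fixes $E^\perp$ pointwise and satisfies $(y-1)V=cE$. We have $gyg^{-1}=zy$ with $z\in N(\gr)$, so $y$ acts on $gE^\perp$ as $z^{-1}$. Let us show that $z=1$.

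If $m=2r$, then $z^m=1$ by determinants, and $z$ has odd order, so $z=1$. If $m>2r$, put $b=z^{-1}-1$. Then $b\,gE^\perp\subseteq E\cap bV=bE$, so $|bA|^{m-r}\leq|bA|^r$ and $b=0$. This settles $r=1$. There remains $(r,m)=(2,3)$, where we may use case (1) of the claim. If $S=(0)$, then $N(\gr)=1$. Otherwise, (1) applied to a nonzero element of $S\subseteq\gr$ shows that $\overline g$ is scalar. If $w$ generates $E^\perp$, then $h(w,gw)$ is a unit, and $z^{-1}h(w,gw)=h(w,ygw)=h(w,gw)$. So again $z=1$.

Thus $g$ commutes with $y$, and therefore preserves $cE$. If $r=2$, any $u\in\PP$ lies in two admissible summands $E,E'$ with $\overline E\neq\overline{E'}$; for $m=3$ this is because $\overline u^\perp$ contains two nonisotropic lines. Then $cE\cap cE'=cAu$. In both cases we get $cgu\in Au$ for all $u\in\PP$. Applying this to the vectors of a basis and to their pairwise sums proves the claim.

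If $m\geq3$, or if $\gr$ has a generator in $A_{-\varepsilon}$, the claim shows that $g$ is scalar modulo $\gs$. Hence $g\in N\Omega(\gs)$, and we are done. Otherwise $m=2$, $h$ has type Sp and $\pi^*=-\pi$. Then $\gG^{+}$ consists of scalars, so $N\Omega(\gr^j)=N\Omega(\gr^{j+1})$ for all odd $j$. Let $e$ be the nilpotency degree of $\pi$. If $e$ is even, then $\Omega(\gs)\subseteq N$. If $e$ is odd, case (1) with $c=\pi^2$ gives $g\in N\Omega(\gr^{e-2})=N\Omega(\gs)$.
\end{proof}

\begin{lemma}\label{irr} Let $E$ be a nondegenerate quadratic space over $F_q$ of dimension $n\geq2$, where $(n,q)\neq(2,3)$. The only $\Or(E)$-invariant additive subgroups of $E$ are $(0)$ and $E$.
\end{lemma}

\begin{proof} Any vector lies in a nondegenerate plane. A rotation $g$ of this plane satisfies $g+g^{-1}=\tr(g)$ on it. The rotations form a cyclic group of order $q\pm1$, so their traces take more than $q/2$ values, and thus generate $F_q$ additively. Hence an invariant subgroup is a subspace. It is well known that $\Or(E)$ acts irreducibly on $E$ under our hypothesis (see \cite[\S2.10]{KL}).
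\end{proof}

\begin{lemma}\label{scalar} An operator $y\in\End_F(\oV)$ is scalar in each of these cases:

(a) $h$ has type U and $h(u,yu)=0$ for all isotropic $u$;

(b) $h$ has type Sp and $h(u,yv)=0$ whenever $u\perp v$;

(c) $h$ has type O, $m\geq3$, and $h(u,yv)=0$ whenever $u\perp v$ and $u,v$ are nonisotropic.
\end{lemma}

\begin{proof} (a) Take an orthogonal basis $(e_i)$ of vectors of equal length and let $b_{ij}=h(e_i,ye_j)$. If $i\neq j$ and $aa^*=-1$, then $e_i+ae_j$ is isotropic, whence $b_{ij}a^2+(b_{ii}-b_{jj})a-b_{ji}=0$. There are $q+1>2$ such $a$, so all coefficients vanish.

(b) Every nonzero vector is an eigenvector of $y$.

(c) The operator $y$ is diagonal in every orthogonal basis, so it commutes with all reflections. These generate $\oU$, and Lemma \ref{irr} applies to an eigenspace of $y$.
\end{proof}

\begin{lemma}\label{extract} Suppose $A$ is not a field, $\oU$ is not small, and $L\cap\Omega(\gs)\not\subseteq N$. Then there are $\eta=\pm1$ and $0\neq c\in\gs\cap A_{-\eta}$ such that $1+c\,\gG_0^\eta$ is contained in $L$ but not in $N$.
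\end{lemma}

\begin{proof} The set $\gl=\{x\,|\,1+x\in L\cap\Omega(\gs)\}$ is an additive group of odd order, formed by skew elements of $\gs\End_A(V)=\gs\otimes_F\End_F(\oV)$. It is invariant under conjugation by $\oU$ and contains a nonscalar element. For $x\in\gl$ and $u,v\in\oV$, the value $h(u,xv)\in\gs$ is well defined. Taking components relative to an $F$-basis of $\gs$, we see that Lemma \ref{scalar} also holds for the elements of $\gl$.

We shall find $c$, $\eta$ and a subset $\FF$ of $\gG^\eta_0$, containing a nonscalar element, with two properties: $cF_q\FF\subseteq\gl$, and only scalars in $\gG^\eta$ are orthogonal to $\FF$ under the trace form. The second property implies that $\FF$ spans $\gG^\eta_0$ over $F_q$, so this will prove the lemma.

Suppose first that $h$ has type U or Sp. If $u\in\oV$ is isotropic and $n=\theta_{u,u}$, then $n^2=0$ and $1\pm n\in\oU$. Conjugating $x\in\gl$ by both elements, we get
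\begin{equation}\label{transv}
nxn\in\gl,\qquad [n,x]=nx-xn\in\gl.
\end{equation}

Assume that $c=h(u,xu)\neq0$ for some such $u$ and $x$. Then $c^*=c$, and $c\theta_{u,u}\in\gl$ by (\ref{theta}) and (\ref{transv}). Take $\eta=-1$ and $\FF=\{\theta_{v,v}\,|\,v\text{ isotropic}\}$. By Witt's theorem $c\FF\subseteq\gl$, and since each element of $F_q$ is a sum of two squares, $cF_q\FF\subseteq\gl$. Let $y\in\gG^-$ be orthogonal to $\FF$. In type U, $y$ is scalar by Lemma \ref{scalar}(a). In type Sp the form $h(v,yw)$ is both symmetric and alternating, so $y=0$.

Assume next that $h(u,xu)=0$ for all such $u$ and $x$. By Lemma \ref{scalar}(a),(b), $h$ has type Sp and $c=h(u,xv)\neq0$ for some $x\in\gl$ and some $u\perp v$. Then $u,v$ are linearly independent and $c^*=h(v,xu)=-c$. By (\ref{theta}) and (\ref{transv}), $\gl$ contains
$$
[\theta_{v,v},[\theta_{u,u},x]]=c(\theta_{u,v}-\theta_{v,u}).
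$$
Take $\eta=1$ and let $\FF$ consist of all $\theta_{u',v'}-\theta_{v',u'}$ with $u'\perp v'$. Witt's theorem and Lemma \ref{scalar}(b) give the two properties.

Suppose finally that $h$ has type O. As $\oU$ is not small, Lemma \ref{irr} applies to $u^\perp$ for any nonisotropic $u\in\oV$. For such $u$, and $b\in\gs$, we deduce:
\begin{equation}\label{spread}
\text{if $\xi(b,u,v)\in\gl$ for one nonzero $v\in u^\perp$, then this holds for all $v\in u^\perp$.}
\end{equation}
By Lemma \ref{scalar}(c), $h(v,xu)\neq0$ for some $x\in\gl$ and some nonisotropic $u\perp v$. Let $p_u,p_v$ be the orthogonal projections onto $Fu,Fv$. Subtract from $x$ its conjugate by the reflection $1-2p_u$, and from the result its conjugate by $1-2p_v$. We obtain $4(p_vxp_u+p_uxp_v)$, which equals $\xi(b,u,v)$ for some $0\neq b\in\gs$.

The space $u^\perp$ has vectors of every nonzero length. By (\ref{spread}), we may replace $v$ by one having the same length as $u$. Some isometry then interchanges $u$ and $v$, so $\gl$ also contains $\xi(b,v,u)=-\xi(b^*,u,v)$. Let $c$ be a nonzero element among $b\pm b^*$, with $c^*=-\eta c$. Then
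$$
\xi(c,u,v)=c(\theta_{u,v}+\eta\theta_{v,u})=\eta\,\xi(c,v,u)
$$
lies in $\gl$, and by (\ref{spread}) this is so for every $v\in u^\perp$. Using (\ref{spread}) with the roles of $u$ and $v$ reversed, and then Witt's theorem, we get $\xi(c,u',v')\in\gl$ whenever $u'$ is nonisotropic and $v'\perp u'$. Let $\FF$ consist of the corresponding operators $\theta_{u',v'}+\eta\theta_{v',u'}$, and apply Lemma \ref{scalar}(c).
\end{proof}

\begin{prop}\label{level} Suppose that $\oU$ is not small, and that $m\geq3$ or $A$ is principal. If $L$ has level $\gk$, then $L$ covers $\gk\cap\gr$.
\end{prop}

\begin{proof} We argue by induction on $|A|$, and may assume $\gk\cap\gr\neq(0)$. Then $L$ covers some nonzero ideal $\ga\subseteq\gk\cap\gr$. Indeed, if $m=2$ and $\Omega(\gs)\subseteq N$, take $\ga=\gs$, the smallest nonzero ideal of the principal ring $A$. Otherwise, Lemmas \ref{socle}, \ref{extract} and \ref{cover}(b) provide $\ga=Ac$; here $c\in\gk$ because $L$ contains $1+cy$ for a nonscalar $y$. The image of $L$ in $\U(V/\ga V)$ has level $\gk/\ga$, so it covers $(\gk\cap\gr)/\ga$ by induction. Now use Lemma \ref{cover}(a).
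\end{proof}

\section{Clifford theory for normal subgroups}

We return to the setting of the Introduction, with $P=Top(\phi)\neq(0)$.

\begin{lemma}\label{above} Let $L\supseteq N$ be a normal subgroup that covers $\gj$, and let $t$ be attached to $\phi$. Then $P$ is a multiplicity free $L$-module, and $\ind_{G_tN}^{LG_t}Z_t(\phi)$ is an irreducible $L$-submodule with stabilizer $LG_t$.
\end{lemma}

\begin{proof} By Theorem \ref{main1} and Proposition \ref{span}, the summands $C_s$ of (\ref{blocks}) are pairwise nonisomorphic irreducible modules for $L\cap\Omega(\gj)$. The irreducible $L$-submodules of $P$ are thus the sums of the $C_s$ over single $L$-orbits, and they are pairwise nonisomorphic. The one containing $C_t$ has stabilizer $LG_t$ and is induced from $C_t$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main2}.} Replacing $L$ by $LN$ changes neither its level nor its span in $\End(P)$, so assume $N\subseteq L$. By Proposition \ref{level}, $L$ covers $\gk\cap\gr$.

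(a) Here $L=N(L\cap\Omega(\gk))$, and Proposition \ref{span} applies to $L\cap\Omega(\gk)\subseteq\Omega(\gk)$. The stabilizers agree because the stabilizer of an irreducible submodule is the group of all elements preserving its homogeneous component.

(b) The first assertion is Lemma \ref{above} with $\gj=\gr$. For $m\geq5$ we use two standard facts \cite[Ch.\ 2]{KL}: a nonscalar normal subgroup of $\oU$ contains the derived group of $\oU$, and this derived group is transitive on the nonzero vectors of any given length. They give $LG_t=\U$.\qed

\section{The small orthogonal cases}\label{small}

Suppose that $A$ is principal and $\oU$ is small. Then $\varepsilon=1$, so $\mu$ is trivial on $R$ and $\gn\not\subseteq R$. As $*$ is trivial on $F$, this forces $\pi^*=-\pi$, and $\pi$ must have even nilpotency degree $2\ell$. Let $L\supseteq N$ be a normal subgroup of level $\gr^k$. For $1\leq j<2\ell$ put
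$$
\gl_j=\{\overline y\,|\,1+\pi^jy\in L\}.
$$
This is a $\oU$-invariant additive subgroup of $\gG^\eta$, where $\eta=(-1)^{j+1}$, and it contains the scalars of $\gG^\eta$. When $\oU=\Or_3(3)$ we use an orthogonal basis of vectors of equal length. Relative to it, $\oU\cong\{\pm1\}\times S_4$ is the group of signed permutation matrices.

\begin{lemma}\label{onemore} $L$ covers $\gr^j$ for every $j>\max\{k,1\}$.
\end{lemma}

\begin{proof} By Lemma \ref{socle}, applied over $A/\gr^{j+1}$, the group $\gl_j$ has a nonscalar element whenever $\max\{k,1\}\leq j<2\ell$. Now let $\max\{k,1\}<j<2\ell$. By Lemma \ref{cover}, it suffices to show that $\gG_0^\eta\subseteq\gl_j$ for all such $j$. Commutators with $\Omega(\gr)$ give $[\gl_{j-1},\gG^+]\subseteq\gl_j$.

Suppose $m=2$, so that $\dim\gG^-=1$ and $\dim\gG^+=3$. The centralizer of a nonscalar $y\in\gl_{j-1}$ is $F+Fy$. Hence $[y,\gG^+]$ has dimension $1$ if $y\in\gG^+$, and $2$ if $y\in\gG^-$. In either case it equals $\gG^\eta_0$.

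Suppose $m=q=3$. Sign changes isolate the pairs of opposite entries of a skew symmetric matrix, and permutations move them. So $\gG^-$ has no proper nonzero invariant subgroup. This settles the case of even $j$. For odd $j$ it gives $\gl_{j-1}=\gG^-$. In terms of matrix units, the commutators of $E_{ab}-E_{ba}$ with $E_{bb}$ and $E_{ab}+E_{ba}$ are $E_{ab}+E_{ba}$ and $2(E_{aa}-E_{bb})$, and these generate $\gG_0^+$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main3}.} The summands $C_s$ of (\ref{blocks}) are now lines. We have $M=\sum_{g\in L}C_{gt}$, and $P$ is the direct sum of the translates of $M$ by $\U/LG_t$. Thus it is enough to prove that $M$ is irreducible and to find its stabilizer.

(a) Here $L=N(L\cap\Omega(\gr^\ell))$ acts on $C_s$ via $\phi$ and $\alpha_s$. So $M=C_t$, and its stabilizer is as stated.

(b) Here $k<\ell$. If $\ell\geq2$, Lemmas \ref{onemore} and \ref{above} apply. So let $\ell=1$ and $k=0$. If $\gG_0^+\subseteq\gl_1$, then Lemmas \ref{cover}(b) and \ref{above} apply, and $L$ is not the exceptional group of the statement. Assume henceforth that $\gG_0^+\not\subseteq\gl_1$.

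We first identify $L$. The group $\gl_1$ contains the subspace spanned by all $gyg^{-1}-y$, with $g\in\overline L$ and $y\in\gG^+$. The orthogonal of this subspace in $\gG^+$ is the centralizer of $\overline L$, which must therefore contain a nonscalar $y$. It follows that $\overline L$ is the group $D$ of all diagonal sign matrices relative to an orthogonal basis. Indeed, if $m=2$, then $\overline L\subseteq F+Fy$ consists of commuting self-adjoint isometries, which have square $1$, and it properly contains $\{\pm1\}$. If $m=3$, then $\overline L$ contains $D$, and any larger normal subgroup contains the cyclic permutations of the basis and centralizes only scalars.

As $D$ is normal, $\oU$ permutes the coordinate axes. So either $\oU=D$ or, after rescaling the basis, $\oU$ is the group of signed permutation matrices. Since $|\Or_2^\pm(q)|=2(q\mp1)$, the group $\oU$ is $\Or_2^+(3)$ in the first case, and $\Or_2^-(3)$, $\Or_2^+(5)$ or $\Or_3(3)$ in the second.

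We have $R=F_q$ and $A=R\oplus R\pi$. Lift our basis to an orthogonal basis of $V$ and identify $\oV$ with its $R$-span. Then $\U=\Omega(\gr)\rtimes\oU$, and we may take $t\in\oV$. By the above, $\gl_1$ contains the scalars and all elements of $\gG^+$ with zero diagonal. If it contained a nonscalar diagonal matrix, it would contain $\gG_0^+$, because $q$ is prime (for $m=3$, first subtract a conjugate by a suitable transposition). So $\gl_1$ consists of the elements of $\gG^+$ with constant diagonal. Finally, $L$ is normal of odd index in $\Omega(\gr)D$, so it contains $D$. Thus $L=(1+\pi\gl_1)D$.

The lines $C_s$ are indexed by the pairs $\pm s$ in $\oU t$, and $1+\pi y$ acts on $C_s$ as $\mu(-\pi h(ys,s))$. Therefore $s,s'\in\oU t$ yield the same character of $1+\pi\gl_1$ if and only if their coordinates satisfy
\begin{equation}\label{products}
s_as_b=s'_as'_b\quad\text{for all }a\neq b.
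\end{equation}
Within a $D$-orbit, this forces $s'=\pm s$. Hence $M$ is irreducible. Its translates correspond to the $D$-orbits in $\oU t$, and there is more than one of these only in the following three cases.

(i) $m=3$ and $t$ has exactly two nonzero coordinates. The three translates are distinguished by (\ref{products}), so $G=LG_t$.

(ii) $q=5$ and $t=(a,\pm2a)$, that is, $t$ is isotropic. There are two translates. They are induced from the characters of $N(1+\pi\gl_1)$ on $C_t$ and $C_{t'}$, where $t'=(\pm2a,a)$. These characters agree by (\ref{products}), so $P\cong M^{\oplus2}$.

(iii) $\oU\neq D$ and $t$ has exactly one nonzero coordinate. The translates are $m$ lines, one for each axis, and $1+\pi\gl_1$ acts on all of them in the same way. Let $Z_0=\C x_0$. Then $Jx_0=x_0$, and $D$ acts on $x_0$ via a linear character $\chi$. In the cases at hand, $(\dim X-1)/2=(q^m-1)/2$ has the parity of $m$. By (\ref{minus}), $J$ acts on $P$ as $\sigma=(-1)^m\phi(-1)$, so $C_s$ is spanned by $(T_s+\sigma T_{-s})x_0$. An element $d\in D$ multiplies this vector by $\chi(d)$ if $ds=s$, and by $\sigma\chi(d)$ if $ds=-s$. Thus the $m$ lines are isomorphic $L$-modules if $\sigma=1$, and are pairwise nonisomorphic if $\sigma=-1$.\qed

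\begin{note}\label{sharp} Let $\ell=1$, let $\oU$ be $\Or_2^-(3)$, $\Or_2^+(5)$ or $\Or_3(3)$, and let $K$ consist of all $1+\pi y$ with $y$ symmetric with constant diagonal. Then $K$ is normal in $\U$, and so is $KD$, because $[\Omega(\gr),D]\subseteq K$. Hence the exceptions in Theorem \ref{main3}(b) do occur. Moreover, $K$ has level $\gr$, and in case (iii) it acts on $P$ by scalars, whereas $\Omega(\gr)$ does not. So the hypothesis that $\oU$ is not small cannot be dropped from Theorem \ref{main2}(a).
\end{note}

\end{document}
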